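\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[A trace proof of the Andrews-Gordon identities]
{A trace proof of the Andrews-Gordon identities for theta and false theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hajij used tails of quantum spin networks to prove the Andrews-Gordon identities for the theta function $f(-q^{2k},-q)$ and their companions for the false theta function $\Psi(q^{2k-1},q)$. We prove both families at once from the $q$-binomial theorem. Each of these functions is a difference of two weighted traces of a power of the operator $x^n\mapsto (xq;q)_n$. A symmetry cancels the two traces against each other except for one term, and that term is the multiple sum. The proof needs no Bailey pair, no eigenvector and no knot theory. We also recover Hajij's formula for the tail of a chain of bubbles.
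\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The lowest coefficients of the colored Jones polynomial of an alternating link stabilize as the color grows, and the limiting power series is called the tail. This was conjectured by Dasbach and Lin \cite{DL} and proved by Armond \cite{Ar} and by Garoufalidis and L\^e \cite{GL}. Two computations of one tail yield a $q$-series identity. In this way Armond and Dasbach \cite{AD} obtained from the $(2,2k+1)$ torus knots the Andrews-Gordon identities \cite{An1} that generalize the second Rogers-Ramanujan identity.

In \cite[Theorem 6.10]{H} Hajij proved these identities by skein theory, together with companion identities for the false theta function. His proof applies the bubble expansion formula repeatedly to a chain of bubbles, estimates the resulting coefficients, and passes to the $(2,p)$ torus link by Armond's theorem.

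The shortest earlier proofs known to us use $q$-series. Bressoud \cite{Br} treats the theta case by iterating a finite summation. The general form of this method is the Bailey chain of Andrews \cite{An3} and Paule \cite{Pa}; see \cite{Wa} for a survey. Keilthy and Osburn \cite{KO} point out that it also gives the false theta case quickly. Fulman \cite{Fu} explains the method as the diagonalization of a triangular matrix. The multiple sum is read from a power of this matrix, and the work lies in finding the eigenvectors and expanding a starting vector in terms of them.

The purpose of this paper is to remove that work. A trace of a triangular matrix can be read from the diagonal, without eigenvectors. We write the theta side as a difference of two such traces. When we compute them from the values of functions at the points $1,q,q^2,\dots$, they become the sums along the two diagonals next to the main diagonal of a symmetric matrix, apart from a single boundary term. The boundary term is the multiple sum. The argument is the same for both families, and the only identities it uses are two textbook forms of the $q$-binomial theorem.

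\subsection{Plan of the paper}
Section \ref{NT} states the identities, and section \ref{ST} lists some standard skein theory. In section \ref{sum} we obtain the multiple sum by iterating an operator, and in section \ref{trace} we obtain the theta side from its traces. In section \ref{AG} we conclude the main result, Theorem \ref{main}, and compare its proof with the Bailey chain. In section \ref{bubbles} we deduce Hajij's formula for a chain of bubbles \cite[Theorem 4.12]{H}. Skein theory is used only in this last application.

\subsection{Acknowledgments}
Several ingredients come from earlier work. Up to a diagonal change of basis, the matrix of our operator is a special step of the Bailey chain, used in \cite{KO,JM2}, and its square is a case of Fulman's matrix. Operators with a symmetric kernel on the points $q^j$ and with polynomial eigenfunctions were studied by Al-Salam and Ismail \cite{AI}. Weights of the form $q^{ij}/((q;q)_i(q;q)_j)$ occur in \cite{GL,CS}, and sums of their products are evaluated as theta and false theta functions in \cite{JM1,KMR}. The step that we have not found in the literature is the cancellation of traces in Proposition \ref{cancel}. Section \ref{bubbles} is a standard recoupling computation, and Lemma \ref{eigen} is a special case of the tetrahedron formula \cite{MV}, which we prove directly.

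\section{Background}
\subsection{Number Theory}\label{NT}
We use the notation
\[
(a)_n=\prod_{j=0}^{n-1}(1-aq^j),\qquad
\qb{n}{m}=\frac{(q)_n}{(q)_m(q)_{n-m}},\qquad
t_n=(-1)^nq^{n(n+1)/2}.
\]
The two forms of the $q$-binomial theorem that we need are \cite[(3.3.6), (2.2.5)]{An2}
\begin{align}
(xq)_n&=\sum_{m=0}^n t_m\qb{n}{m}x^m,\label{B1}\\
\frac{1}{(xq)_\infty}&=\sum_{j\ge0}\frac{(xq)^j}{(q)_j}.\label{B2}
\end{align}
For $p\ge2$ put
\begin{equation}\label{hp}
h_p=\sum_{n\ge0}t_n^{\,p}\,(q^{-n}-q^{n+1}).
\end{equation}
Split this into two sums and put $i=n$ in the first and $i=n+1$ in the second. According to the parity of $p$, the result is Ramanujan's theta function or false theta function:
\begin{align*}
h_{2k+1}&=\sum_{i\ge0}(-1)^iq^{k(i^2+i)+i(i-1)/2}+\sum_{i\ge1}(-1)^iq^{k(i^2-i)+i(i+1)/2}=f(-q^{2k},-q),\\
h_{2k}&=\sum_{i\ge0}q^{ki^2+(k-1)i}-\sum_{i\ge1}q^{k(i^2-i)+i}=\Psi(q^{2k-1},q).
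\end{align*}
With $i_j=l_j+\dots+l_{k-1}$, the identities to be proved in Theorem \ref{main} are
\begin{align}
f(-q^{2k},-q)&=(q)_\infty\sum_{l_1,\dots,l_{k-1}\ge0}
\frac{q^{\sum_{j=1}^{k-1}i_j(i_j+1)}}{(q)_{l_1}\cdots(q)_{l_{k-1}}}
&&(k\ge1),\label{theta}\\
\Psi(q^{2k-1},q)&=(q)_\infty\sum_{l_1,\dots,l_{k-1}\ge0}
\frac{q^{\sum_{j=1}^{k-1}i_j(i_j+1)}}{(q)_{l_1}\cdots(q)_{l_{k-2}}(q)^2_{l_{k-1}}}
&&(k\ge2).\label{false}
\end{align}
For $k=1$ the multiple sum in \eqref{theta} is $1$.

We work in the ring $\mathcal R=\mathbb Z[x][[q]]$. Its elements are the series $g=\sum_n a_nx^n$ with $a_n\in\mathbb Z[[q]]$ and $a_n\to0$, and we write $a_n=[x^n]g$. All limits are $q$-adic. Thus a multiple series whose terms tend to $0$ may be summed in any order.

\subsection{Skein Theory}\label{ST}
We use the Kauffman bracket over $\mathbb Q(A)$ with $q=A^4$. Put
\[
[m]=\frac{q^{m/2}-q^{-m/2}}{q^{1/2}-q^{-1/2}},\qquad \Delta_m=(-1)^m[m+1].
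\]
The Jones-Wenzl projector $f^{(N)}$ is drawn as a box with $N$ strands above and $N$ strands below. Facts (1) and (2) below are in \cite[Chapters 13 and 14]{Li}. Fact (3) is the linear form of Wenzl's recursion; see \cite{FK} and \cite[Proposition 3.3]{Mo}.
\begin{enumerate}
\item A projector absorbs smaller projectors, and it vanishes if two adjacent strands on one side are joined. Closing the $m$ rightmost strands of $f^{(N)}$ gives $(\Delta_N/\Delta_{N-m})f^{(N-m)}$.
\item For $0\le r\le n$, the skein space $T_{n,n,2r}$ of a disk with projectors of colors $n,n,2r$ on its boundary is spanned by the vertex $\tau_{n,n,2r}$. In this vertex $n-r$ arcs join the first two projectors, and $r$ arcs join each of them to the third. The fusion formula reads $f^{(n)}\otimes f^{(n)}=\sum_{r=0}^n\Pi_r$. Here $\Pi_r$ consists of two copies of $\tau_{n,n,2r}$ glued along the edge colored $2r$, scaled so that its closure is $\Delta_{2r}$.
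\item We have $f^{(N)}=\sum_{j=1}^N\frac{[j]}{[N]}(f^{(N-1)}\otimes1)\,d_j$, with products read from top to bottom. Here $d_N$ is the identity. For $j<N$ the diagram $d_j$ joins the top points $N-1,N$, joins the bottom points $j,j+1$, and has $N-2$ through strands.
\end{enumerate}
We write $P\doteq_nQ$ if $P=\pm A^s(1+O(q^n))\,Q$ for some integer $s$, so that the first $n$ coefficients agree up to a common sign. This relation is preserved when both sides are multiplied by the same factor.

\section{The multiple sum as an iterate of a triangular operator}\label{sum}
\begin{definition}
Let $U:\mathcal R\to\mathcal R$ be the operator
\[
U\Big(\sum_n a_nx^n\Big)=\sum_n a_n\,(xq)_n,
\]
and let $E=(xq)_\infty=\lim_{n\to\infty}Ux^n$.
\end{definition}
The operator $U$ is $\mathbb Z[[q]]$-linear, so it commutes with limits. By \eqref{B1} it is triangular on the monomials, with diagonal entries $t_n$, and $[x^m]Ug$ is divisible by $t_m$ for every $g\in\mathcal R$. In particular $Ug$ may be evaluated term by term at $x=q^{-1}$. The polynomial $(xq)_n$ vanishes at $x=q^{-1}$ unless $n=0$, and it equals $1$ at $x=0$. Hence
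\begin{equation}\label{ends}
(Ug)(q^{-1})=g(0),\qquad (Ug)(0)=g(1).
\end{equation}

\begin{lemma}\label{iterate}
For $k\ge1$,
\begin{equation}\label{Fk}
U^{2k-1}E=(q)_\infty\sum_{i_1\ge\dots\ge i_k\ge0}
\frac{q^{\sum_{j=1}^k i_j(i_j+1)}}{(q)_{i_1-i_2}\cdots(q)_{i_{k-1}-i_k}}\cdot\frac{x^{i_k}}{(q)_{i_k}^2}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{B1} and $t_{m+i}=t_mt_iq^{mi}$, for $0\le m\le n$ we have
\[
[x^m]U^2x^n=\sum_{i=0}^{n-m}t_{m+i}\qb{n}{m+i}t_m\qb{m+i}{m}
=t_m^2\qb nm\sum_{i=0}^{n-m}t_i\qb{n-m}{i}q^{mi}
=t_m^2\qb nm(q^{m+1})_{n-m}.
\]
Since $(q^{m+1})_{n-m}=(q)_n/(q)_m$, this says that
\begin{equation}\label{square}
U^2\frac{x^n}{(q)_n^2}=\sum_{m=0}^n\frac{q^{m(m+1)}}{(q)_{n-m}}\cdot\frac{x^m}{(q)_m^2}.
\end{equation}
Multiplying by $(q)_n^2$ and letting $n\to\infty$ gives \eqref{Fk} for $k=1$. Applying \eqref{square} to each term of \eqref{Fk} takes $k$ to $k+1$.
\end{proof}

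\section{Computing the theta and false theta functions via traces}\label{trace}
\begin{proposition}\label{cancel}
For $p\ge2$ we have $h_p=(U^{p-1}E)(q^{-1})$.
\end{proposition}
\begin{proof}
Put $e_j=E\cdot(xq)^j/(q)_j$ and $g_j=U^{p-1}e_j$ for $j\ge0$. By \eqref{B2},
\begin{equation}\label{kernel}
Ux^n=\frac{E}{(xq^{n+1})_\infty}=\sum_{j\ge0}q^{nj}e_j,
\qquad\text{and so}\qquad
Ug=\sum_{j\ge0}g(q^j)\,e_j\quad(g\in\mathcal R).
\end{equation}

First we take the trace. Triangularity and \eqref{kernel} give
$t_n^{\,p}=[x^n]U^px^n=\sum_jq^{nj}[x^n]g_j$.
Multiply by $z^n$, where $z=q^{\pm1}$, and sum over $n$:
\begin{equation}\label{tr}
\sum_{n\ge0}t_n^{\,p}z^n=\sum_{j\ge0}g_j(zq^j).
\end{equation}
The two summations may be exchanged because $g_j\in q^jU(\mathcal R)$, so that $[x^n]g_j$ is divisible by $q^jt_n$.

Next we use a symmetry. We have $e_j(q^i)=w(i,j)\,q^j$, where
\[
w(i,j)=\frac{(q)_\infty\,q^{ij}}{(q)_i(q)_j}=w(j,i).
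\]
Applying \eqref{kernel} $p-1$ times gives
\begin{equation}\label{path}
q^{-j}g_j(q^i)=\sum_{m_1,\dots,m_{p-1}\ge0}
q^{m_1+\dots+m_{p-1}}\,w(i,m_1)\,w(m_1,m_2)\cdots w(m_{p-1},j).
\end{equation}
Reversing the order of $m_1,\dots,m_{p-1}$ shows that this is symmetric in $i$ and $j$. In particular $q\,g_j(q^{j+1})=g_{j+1}(q^j)$ for all $j\ge0$.

Now \eqref{hp} and \eqref{tr} give
\[
h_p=\sum_{j\ge0}g_j(q^{j-1})-\sum_{j\ge0}q\,g_j(q^{j+1})
=\sum_{j\ge0}g_j(q^{j-1})-\sum_{j\ge0}g_{j+1}(q^{j})=g_0(q^{-1}),
\]
and $g_0=U^{p-1}E$.
\end{proof}

\begin{example}
By \eqref{ends}, the case $p=3$ reads $h_3=(UE)(0)=E(1)=(q)_\infty$. This is Euler's pentagonal number theorem.
\end{example}

\section{Applications}
\subsection{The Andrews-Gordon identities}\label{AG}
\begin{theorem}[{\cite[Theorem 6.10]{H}}]\label{main}
The identity \eqref{theta} holds for all $k\ge1$, and the identity \eqref{false} holds for all $k\ge2$.
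\end{theorem}
\begin{proof}
By Proposition \ref{cancel} and \eqref{ends}, for $k\ge1$,
\[
h_{2k+1}=(U^{2k-1}E)(0),\qquad h_{2k+2}=(U^{2k}E)(0)=(U^{2k-1}E)(1).
\]
In \eqref{Fk} put $l_j=i_j-i_{j+1}$ for $j<k$ and $l_k=i_k$. At $x=0$ only the terms with $i_k=0$ remain, and we get \eqref{theta}. At $x=1$ we get \eqref{false} with $k+1$ in place of $k$.
\end{proof}

\begin{remark}
Reduced to what this theorem requires, the Bailey chain rests on the summation
\[
\sum_{m=r}^n\frac{q^{m(m+1)}}{(q)_{n-m}(q)_{m-r}(q)_{m+r+1}}=\frac{q^{r(r+1)}}{(q)_{n-r}(q)_{n+r+1}}
\]
and on one Bailey pair for each parity,
\[
\sum_{r=0}^n\frac{t_r\,(q^{-r}-q^{r+1})}{(q)_{n-r}(q)_{n+r+1}}=\delta_{n,0},\qquad
\sum_{r=0}^n\frac{t_r^2\,(q^{-r}-q^{r+1})}{(q)_{n-r}(q)_{n+r+1}}=\frac1{(q)_n^2}.
\]
These three identities must be found and proved, after which one iterates and takes a limit. The iteration and the limit survive in Lemma \ref{iterate}. The three identities are not needed, and the auxiliary sequences $1/((q)_{n-r}(q)_{n+r+1})$ never appear. What connects the two sides of the theorem is the evident symmetry $w(i,j)=w(j,i)$.
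\end{remark}

\begin{remark}
The proof contains a second formula for the same functions. For $d\ge1$ we have $h_{d+3}=(U^dE)(1)$, so \eqref{path} with $i=j=0$ and $p=d+1$ gives
\[
h_{d+3}=(q)_\infty^{d+1}\sum_{m_1,\dots,m_d\ge0}
\frac{q^{m_1m_2+\dots+m_{d-1}m_d+m_1+\dots+m_d}}{(q)_{m_1}^2\cdots(q)_{m_d}^2}.
\]
For even $d$ this was conjectured by C\'ordova and Shao \cite{CS}. Jennings-Shaffer and Milas \cite{JM1} proved it for all $d$, using the quantum dilogarithm and Bailey's lemma.
\end{remark}

\subsection{The tail of a chain of bubbles}\label{bubbles}
Hajij derives Theorem \ref{main} from a local skein relation. We now obtain that relation from Theorem \ref{main}, without the bubble expansion formula.

Fix $n\ge1$. Divide the strands above the box $f^{(2n)}$ into a left and a right bundle of $n$ strands, and do the same below. Let $X$ be this box regarded as a map from its two right bundles to its two left bundles. Then $X^{b+1}$ is a row of $b+1$ boxes in which neighbors are joined by one bundle above and one below. These pairs of bundles form $b$ bubbles. Feed the two free lower bundles, one from each end of the row, side by side into a further $f^{(2n)}$. The result is the \emph{chain of $b$ bubbles} $\Gamma_{b,n}\in T_{n,n,2n}$. It satisfies
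\[
\Gamma_{b,n}=c_{b,n}\,\tau_{n,n,2n}
\]
for a scalar $c_{b,n}\in\mathbb Q(A)$.

\begin{lemma}\label{eigen}
For $0\le r\le n$ we have $X\tau_{n,n,2r}=\lambda_r\tau_{n,n,2r}$, where
\[
\lambda_r=\frac{\Delta_{2n}}{\Delta_n}\,t_r\rho_r,\qquad
\rho_r=\prod_{s=1}^r\frac{1-q^{n+1-s}}{1-q^{n+1+s}}.
\]
\end{lemma}
\begin{proof}
Call the three boundary projectors $P_+$ (above, color $n$), $P_-$ (below, color $n$) and $Q$ (on the right, color $2r$). For $0\le s\le r$ let $W_s$ be the following diagram, which has one box $f^{(N)}$ with $N=n+r-s$. From left to right, the first $n$ upper strands of the box go to $P_+$ and the other $r-s$ go to $Q$. The first $n-s$ lower strands go to $P_-$ and the other $r$ go to $Q$. Finally, $s$ arcs join $P_-$ directly to $Q$. By fact (1),
\[
X\tau_{n,n,2r}=\frac{\Delta_{2n}}{\Delta_{n+r}}W_0,\qquad W_r=\tau_{n,n,2r}.
\]
For $s<r$ expand the box of $W_s$ by fact (3). A term with $j<n-s$ joins two adjacent strands of $P_-$. A term with $j>n-s$, including $j=N$, joins two adjacent strands of $Q$. These terms vanish, and the term $j=n-s$ gives $W_s=\frac{[n-s]}{[n+r-s]}W_{s+1}$. Therefore
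\[
\lambda_r=\frac{\Delta_{2n}}{\Delta_{n+r}}\prod_{s=0}^{r-1}\frac{[n-s]}{[n+r-s]}
=\frac{\Delta_{2n}}{\Delta_n}(-1)^r\prod_{s=1}^r\frac{[n+1-s]}{[n+1+s]}.
\]
The factor with index $s$ in the last product is $q^s(1-q^{n+1-s})/(1-q^{n+1+s})$.
\end{proof}

\begin{theorem}[{compare \cite[Theorem 4.12]{H}}]
For all $b,n\ge1$ we have $c_{b,n}\doteq_{n+1}h_{b+2}$. Consequently, for $k\ge1$ and $i_j=l_j+\dots+l_k$, the following relations hold in every closure:
\begin{align*}
\Gamma_{2k,n}&\doteq_{n+1}(q)_n\sum_{l_1,\dots,l_k=0}^n
\frac{q^{\sum_{j=1}^ki_j(i_j+1)}}{(q)_{l_1}\cdots(q)_{l_{k-1}}(q)_{l_k}^2}\;\tau_{n,n,2n},\\
\Gamma_{2k+1,n}&\doteq_{n+1}(q)_n\sum_{l_1,\dots,l_k=0}^n
\frac{q^{\sum_{j=1}^ki_j(i_j+1)}}{(q)_{l_1}\cdots(q)_{l_k}}\;\tau_{n,n,2n}.
\end{align*}
\end{theorem}
\begin{proof}
Put $p=b+2$. Close both sides of $\Gamma_{b,n}=c_{b,n}\tau_{n,n,2n}$ with a copy of $\tau_{n,n,2n}$. The right side becomes $c_{b,n}\Delta_{2n}$. The left side becomes a cyclic row of $p$ boxes, which is the closure of $X^p$. By fusion and Lemma \ref{eigen} its value is $\sum_{r=0}^n\lambda_r^p\Delta_{2r}$. Since $\Delta_{2r}=(q^{-r}-q^{r+1})/(1-q)$, we get
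\[
c_{b,n}=\frac{(\Delta_{2n}/\Delta_n)^p}{q^{-n}-q^{n+1}}\;
\sum_{r=0}^nt_r^{\,p}\,(q^{-r}-q^{r+1})\,\rho_r^{\,p}.
\]
The factor before the sum is $\doteq_{n+1}1$, because $\Delta_{2n}/\Delta_n=(-1)^nq^{-n/2}(1-q^{2n+1})/(1-q^{n+1})$. Moreover $t_r^{\,p}q^{-r}$ is divisible by $q^r$ for every $r\ge0$, and $\rho_r\equiv1\pmod{q^{n+1-r}}$ for $r\le n$. So the sum is congruent to $h_p$ modulo $q^{n+1}$. As $h_p$ has constant term $1$, this proves the first claim.

Now express $h_{2k+2}$ and $h_{2k+3}$ by Theorem \ref{main}. Modulo $q^{n+1}$ we may replace $(q)_\infty$ by $(q)_n$ and omit the terms in which some $l_j$ exceeds $n$. This gives the displayed coefficients. Every closure of $\Gamma_{b,n}$ is $c_{b,n}$ times the same closure of $\tau_{n,n,2n}$, so the relations follow.
\end{proof}

\end{document}
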